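\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=15.2cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{The Alon--Tarsi Number of a Toroidal Grid by Doubling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li, Shao, Petrov and Gordeev proved that the toroidal grid $C_m\Box C_n$ has Alon--Tarsi number $4$ if $mn$ is odd and $3$ if $mn$ is even. We give a short self-contained proof. For even $n$ the torus is made of two mirror-image cylinders, so the decisive coefficient of its graph polynomial is a sum of squares of coefficients for the cylinder. The torus in turn contains a longer cylinder, and induction shows that the sum is positive.

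\vskip 12pt
\noindent{\bf 2020 MR subject classifications.} 05C15, 05C31
\end{abstract}

\section{Introduction}

Graphs in this note are finite and loopless, and parallel edges are allowed. A graph $G$ is \emph{$k$-choosable} if it can be properly colored from any lists of $k$ colors assigned to its vertices. The least such $k$ is the \emph{list chromatic number} $\chi_l(G)$, a notion due to Vizing \cite{V} and to Erd\H{o}s, Rubin and Taylor \cite{ERT}. Alon and Tarsi \cite{AT} showed that a single non-zero coefficient of the graph polynomial gives an upper bound on $\chi_l(G)$. The best bound obtainable in this way is the \emph{Alon--Tarsi number} $AT(G)$, defined in Section 2.

Write $P_n$ and $C_n$ for the path and the cycle with $n$ vertices, and $\Box$ for the Cartesian product. For $m,n\ge 3$, the \emph{toroidal grid} $T_{m,n}=C_m\Box C_n$ has vertex set $\mathbb Z_m\times\mathbb Z_n$, with $(i,j)$ adjacent to $(i\pm1,j)$ and $(i,j\pm1)$. We call $C_m\Box P_k$ a \emph{cylinder}. Cai, Wang and Zhu \cite{CWZ} conjectured that $T_{m,n}$ is always $3$-choosable. Kaul and Mudrock \cite{KM} showed that cylinders with $m$ odd have Alon--Tarsi number $3$. Li, Shao, Petrov and Gordeev \cite{LSPG} then proved that
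\begin{equation}\label{eq:main}
AT(T_{m,n})=\begin{cases}4, & mn\text{ odd},\\ 3, & mn\text{ even}.\end{cases}
\end{equation}

The main difficulty in \eqref{eq:main} is to show that one coefficient is non-zero when exactly one of $m,n$ is even. In \cite{LSPG}, interpolation at the cube roots of unity turns this coefficient into the trace of a power of a matrix indexed by $3$-colorings, and a computation shows that the matrix is antihermitian. The simplest earlier proof we know is that of Petrov and Gordeev \cite{PG}, which treats more general products with an even cycle. It avoids interpolation, but it also builds a transfer matrix, proves a trace formula, and uses the fact that the eigenvalues of a real symmetric or skew-symmetric matrix are all real or all imaginary. Xu and Zhu \cite{XZ} have recently applied the trace method to circulant graphs.

We prove \eqref{eq:main} with no matrices or eigenvalues, and without quoting any bound on $AT$. The only computation is the expansion of a product of binomials. The proof rests on one property of graphs that survives two operations: taking a subgraph, and joining a graph to its mirror image. Every torus with an even side is obtained from a cycle by these operations.

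Several ingredients come from earlier work. The symmetry \eqref{eq:flip} is used in \cite{PG}, and our condition \eqref{eq:bal} is a variant of the ``almost central'' condition there. That paper also notes that the central coefficient of the square of a graph polynomial is, up to sign, a sum of squares. Lemma \ref{lem:sub} is a two-sided form of the known monotonicity of $AT$ (see \cite{H}). Obtaining squares by cutting along a mirror is the idea of reflection positivity (see \cite{FLS}). What we add is the identity \eqref{eq:squares} together with the induction in Corollary \ref{cor:cyl}, which take the place of the trace formula and the spectral theorem.

Section 2 fixes the notation, Section 3 contains the whole proof, and Section 4 has some closing remarks.

\section{Preliminaries}

Let $G=(V,E)$ be a graph, and let $d_G(v)$ be the degree of $v$. The \emph{graph polynomial} of $G$ is
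\[
f_G(x)=\prod_{uv\in E}(x_u-x_v).
\]
The order of the two ends of each edge is chosen arbitrarily, and affects only the sign of $f_G$. For $t=(t_v)_{v\in V}$ we write $x^t=\prod_v x_v^{t_v}$, and $[x^t]f$ for the coefficient of $x^t$ in $f$. We say that $x^t$ \emph{occurs} in $f$ if $[x^t]f\neq0$.

\begin{definition}[see \cite{H}]
$AT(G)$ is the least $k$ such that some monomial with all exponents at most $k-1$ occurs in $f_G$.
\end{definition}

By \cite{AT}, this is equivalent to the definition by even and odd circulations, and $\chi_l(G)\le AT(G)$.

A term in the expansion of $f_G$ is formed by choosing one end of every edge. Choosing the other end of every edge replaces the exponents $t_v$ by $\bar t_v=d_G(v)-t_v$ and multiplies the sign by $(-1)^{|E|}$. Hence
\begin{equation}\label{eq:flip}
[x^{\bar t}]f_G=(-1)^{|E|}\,[x^t]f_G .
\end{equation}

\section{Main results}

Call a monomial $x^t$ \emph{balanced} for $G$ if it occurs in $f_G$ and
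\begin{equation}\label{eq:bal}
t_v\le 2\quad\text{and}\quad d_G(v)-t_v\le 2\qquad\text{for every vertex }v.
\end{equation}
Call $G$ \emph{good} if it has a balanced monomial. A good graph has maximum degree at most $4$ and satisfies $AT(G)\le3$.

\begin{lemma}\label{lem:sub}
Every subgraph $H$ of a good graph $G$ is good.
\end{lemma}

\begin{proof}
Write $f_G=f_H\,g$, where $g$ is, up to sign, the product of the factors for the edges outside $H$. A balanced monomial $x^t$ for $G$ equals $x^sx^u$ for some $x^s$ occurring in $f_H$ and some $x^u$ occurring in $g$. For $v\in V(H)$ we have $0\le u_v\le d_G(v)-d_H(v)$. Therefore $s_v\le t_v\le2$ and $d_H(v)-s_v\le d_G(v)-t_v\le2$.
\end{proof}

Let $H$ have maximum degree at most $4$. Its \emph{double} $H^*$ is the $4$-regular graph formed from two disjoint copies of $H$ by joining the two copies of each vertex $v$ with $4-d_H(v)$ parallel edges.

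\begin{lemma}\label{lem:double}
If $H$ is good, then so is $H^*$.
\end{lemma}

\begin{proof}
Put $d_v=d_H(v)$ and $e=|E(H)|$. With variables $x_v$ and $y_v$ for the two copies of $v$,
\[
f_{H^*}=f_H(x)\,f_H(y)\prod_{v}(x_v-y_v)^{4-d_v}.
\]
To form $\prod_v x_v^2y_v^2$, we take some $x^t$ from $f_H(x)$, some $y^s$ from $f_H(y)$, and $x_v^{2-t_v}y_v^{2-s_v}$ from each $(x_v-y_v)^{4-d_v}$. This is possible exactly when $t_v,s_v\le2$ and $t_v+s_v=d_v$ for all $v$, that is, when $x^t$ is balanced and $s=\bar t$. Since $\sum_v s_v=e$, the binomial factors contribute $(-1)^e\prod_v\binom{4-d_v}{2-t_v}$. By \eqref{eq:flip}, $f_H(y)$ contributes $(-1)^e[x^t]f_H$. The two signs cancel, so
\begin{equation}\label{eq:squares}
\Bigl[\prod_v x_v^2y_v^2\Bigr]f_{H^*}
=\sum_{x^t\text{ balanced}}\bigl([x^t]f_H\bigr)^2\prod_v\binom{4-d_v}{2-t_v}.
\end{equation}
Every summand is positive, and there is at least one because $H$ is good. Thus $\prod_v x_v^2y_v^2$ occurs in $f_{H^*}$, and it is balanced because $H^*$ is $4$-regular.
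\end{proof}

\begin{corollary}\label{cor:cyl}
For all $m\ge3$ and $k\ge1$, the cylinder $C_m\Box P_k$ is good.
\end{corollary}

\begin{proof}
We use induction on $k$. The cycle $C_m$ is good, since its polynomial is non-zero and all its exponents lie between $0$ and $2$. If $C_m\Box P_k$ is good, then so is its double, by Lemma \ref{lem:double}. The double contains the two cylinders joined end to end, which form $C_m\Box P_{2k}$. It therefore contains $C_m\Box P_{k+1}$, which is good by Lemma \ref{lem:sub}.
\end{proof}

\begin{theorem}\label{thm:even}
If $m,n\ge3$ and $mn$ is even, then $AT(T_{m,n})=3$.
\end{theorem}

\begin{proof}
By symmetry we may assume that $n=2k$, where $k\ge2$. The double of $C_m\Box P_k$ consists of two such cylinders joined at both ends, so it is $T_{m,n}$. By Corollary \ref{cor:cyl} and Lemma \ref{lem:double} it is good, and $AT(T_{m,n})\le3$. Conversely, $f_{T_{m,n}}$ is homogeneous of degree $2mn$ in $mn$ variables, so each of its monomials has an exponent at least $2$.
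\end{proof}

\begin{theorem}\label{thm:odd}
If $m,n\ge3$ and $mn$ is odd, then $AT(T_{m,n})=4$.
\end{theorem}

\begin{proof}
The graph polynomial is
\[
f=\prod_{(i,j)\in\mathbb Z_m\times\mathbb Z_n}(x_{i,j}-x_{i+1,j})(x_{i,j}-x_{i,j+1}).
\]
The only monomial of degree $2mn$ with all exponents at most $2$ is $\prod x_{i,j}^2$. The substitution $x_{i,j}\mapsto x_{-i,j}$ fixes this monomial. It permutes the factors $x_{i,j}-x_{i,j+1}$, and it permutes the $mn$ factors $x_{i,j}-x_{i+1,j}$ while changing the sign of each. So it sends $f$ to $-f$, and the coefficient of $\prod x_{i,j}^2$ is zero. Hence $AT(T_{m,n})\ge4$.

For the upper bound, let $R$ be the cycle on $\mathbb Z_m\times\{0\}$, and let $Z\cong C_m\Box P_{n-1}$ be the graph left when its vertices are deleted. The terms of $f$ of lowest degree in the variables of $R$ add up to
\[
\pm f_R\,f_Z\prod_{i\in\mathbb Z_m}x_{i,1}\,x_{i,-1}.
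\]
By Corollary \ref{cor:cyl}, each of $f_R$ and $f_Z$ has a monomial with all exponents at most $2$. These polynomials have no variable in common, so the product of the two monomials with $\prod_i x_{i,1}x_{i,-1}$ occurs in $f$. Since $1\neq-1$ in $\mathbb Z_n$, all its exponents are at most $3$. Hence $AT(T_{m,n})\le4$.
\end{proof}

Theorems \ref{thm:even} and \ref{thm:odd} together prove \eqref{eq:main}.

\section{Conclusions}

The proof treats every grid with an even side in the same way, whatever the parity of the other side. Along the way, Corollary \ref{cor:cyl} recovers the bound $AT(C_m\Box P_k)\le3$ of Kaul and Mudrock \cite{KM}. The upper bound in Theorem \ref{thm:odd} is taken in \cite{LSPG} from \cite{KM}, and it also follows from the Alon--Tarsi version of Brooks' theorem \cite{HKS}. Here it is deduced from the same corollary by the standard device of directing all edges of a cut the same way.

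The number $2$ in \eqref{eq:bal} can be replaced by an integer $r(v)$ depending on the vertex, if the double joins the two copies of $v$ by $2r(v)-d_H(v)$ edges. The sum in \eqref{eq:squares} then has the binomial coefficients $\binom{2r(v)-d_v}{r(v)-t_v}$ and an overall sign $(-1)^{\sum_v r(v)}$, so both lemmas remain true. Starting the induction from a graph $G$ with even degrees, with $r(v)=d_G(v)/2+1$, gives the main theorem of \cite{PG}: if a monomial $x^t$ with $|t_v-d_G(v)/2|\le1$ for all $v$ occurs in $f_G$, then the monomial whose exponents are half the degrees occurs in $f_{G\Box C_{2k}}$.

As observed in \cite{LSPG}, \eqref{eq:main} shows that $T_{m,n}$ is $3$-choosable when $mn$ is even. When $mn$ is odd it gives only $\chi_l(T_{m,n})\le4$, and our argument does not decide that case of the conjecture of Cai, Wang and Zhu.

\end{document}
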